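\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Integrability below the Sobolev exponent for large axisymmetric
solutions to the stationary exterior Navier--Stokes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady viscous flows in a three-dimensional exterior domain which are at rest at infinity, for data of arbitrary size. A finite Dirichlet integral places the velocity in $L^6$, and it is a long-standing question whether the equations force any faster decay. We answer it for Leray's axisymmetric solutions, with or without swirl: they satisfy
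$$
u\in L^q\quad\text{for every } q>\tfrac{88}{15}.
$$
This follows from a theorem on general axisymmetric solutions with finite Dirichlet integral, which says that a power gain in the decay of the swirl component yields a power gain for the whole velocity and the pressure.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\D\subset\R^3$ be an exterior domain with smooth boundary. A steady incompressible flow in $\D$ which is at rest at infinity solves
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&-\Delta u+u\cdot\nabla u+\nabla p=f,\qquad \Div u=0\quad\text{in }\D,\\
&u|_{\partial\D}=u_*,\qquad u(x)\to0\quad\text{as }|x|\to\infty.
\end{aligned}
\right.
\end{equation}
Here $u$ is the velocity and $p$ is the pressure. The data $u_*$ and $f$ are smooth, and $f$ has bounded support. The viscosity is normalized to one, so large Reynolds numbers correspond to large data.

When $u_*$ has zero flux through each component of $\partial\D$, Leray \cite{Leray} solved \eqref{NS} with no restriction on the size of the data. His solutions satisfy
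\begin{equation}\label{Dsol}
\nabla u\in L^2(\D),\qquad u\in L^6(\D).
\end{equation}
A smooth solution with \eqref{Dsol} is called a $D$-solution. By H\"older's inequality, \eqref{Dsol} corresponds to decay of order $|x|^{-1/2}$ in the mean:
\begin{equation}\label{trivial}
\Big(\frac1{R^3}\int_{\D\cap B_R}|u|^2dx\Big)^{1/2}=o(R^{-1/2}).
\end{equation}
The physically expected order is $|x|^{-1}$. For small data, Finn \cite{Finn} constructed solutions with this decay, Galdi \cite{Galdi93} proved it for $D$-solutions obeying the energy inequality, and Korolev and \v Sver\'ak \cite{KS} identified the leading term as a Landau jet. If the velocity at infinity is not zero, the asymptotic behavior of all $D$-solutions is known by the work of Babenko \cite{Babenko}. For \eqref{NS} with large data, the problem is open; see \cite[Section X.9]{Galdi}. In particular, one may ask:
\begin{equation}\label{question}
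\text{does Leray's solution belong to $L^q$ for some $q<6$?}
\end{equation}

More is known for axisymmetric flows $u=u_re_r+u_\theta e_\theta+u_ze_z$, where $r$ is the distance to the axis. Choe and Jin \cite{CJ} and Weng \cite{Weng} obtained, for large $r$,
\begin{equation}\label{CJW}
|u(x)|\le C\Big(\frac{\log r}{r}\Big)^{1/2}.
\end{equation}
Further decay estimates, in particular for the vorticity, are due to Carrillo, Pan and Zhang \cite{CPZ}, to Kozono, Terasawa and Wakasugi \cite{KTW} in the absence of swirl, and recently to Wang and Yang \cite{WY}. In the whole space and without force, Korobkov, Pileckas and Russo \cite{KPR1} proved that swirl-free $D$-solutions vanish. This rigidity is lost once there is a body or a force. To our knowledge, the power $1/2$ in \eqref{trivial} and \eqref{CJW} has not been improved for general large data, and \eqref{question} has been open even when $u_\theta\equiv0$.

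Throughout, $E=\{|x|>R_0\}$, where $R_0$ is so large that $\overline E\subset\D$ and $f=0$ near $\overline E$. The pressure is normalized to vanish at infinity. Our main result is the following.

\begin{theorem}\label{thm1}
Let $(u,p)$ be an axisymmetric $D$-solution of \eqref{NS}. Suppose that
\begin{equation}\label{swirl}
|u_\theta|\le Mr^{-\mu}\quad\text{in }E
\end{equation}
for some $M<\infty$ and some $\frac12<\mu\le\frac34$, and put
$$
\beta_\mu=\frac{3(2\mu-1)}{5(2\mu+3)}\in\Big(0,\frac1{15}\Big].
$$
Then, for every $0<\beta<\beta_\mu$,
\begin{equation}\label{weighted}
\sup_{z_0\in\R}\int_E\frac{|u|^2+|p|}{(1+|x-z_0e_z|)^{2-\beta}}\,dx<\infty.
\end{equation}
Moreover, $u\in L^q(E)$ and $p\in L^{q/2}(E)$ for every $q>6-2\beta_\mu$.
\end{theorem}

\begin{remark}
By \eqref{CJW}, condition \eqref{swirl} always holds for $\mu<1/2$. Thus the theorem asks only for an arbitrarily small power gain in one component. It requires no smallness, no energy inequality and no sign condition on the vorticity.
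\end{remark}

The proof has two steps. The first concerns the head pressure
$$
H=p+\tfrac12|u|^2 .
$$
It is a subsolution of a drift-diffusion equation, and this leads to $H\le C|x|^{-1+\e}$. That bound has essentially the scaling of \eqref{trivial}. We improve it away from the axis.

\begin{prop}\label{prop1}
Under the assumptions of Theorem \ref{thm1}, for every $\gamma<1+\beta_\mu$ there is a constant $C$ such that
\begin{equation}\label{head}
H(x)\le C(1+r)^{-\gamma},\qquad x\in E.
\end{equation}
\end{prop}

By the maximum principle, a region where $H$ is positive extends back to the body. Its boundary curves in the meridian plane therefore pass close to the axis, where the stream function is comparatively small. Far from the axis the flow is almost inviscid, so these curves are almost streamlines, and the stream function stays small along them. We show that the set where the stream function is small carries too little kinetic energy to support a large variation of $H$. The study of level curves of $H$ by the coarea formula comes from the work of Amick \cite{Amick} and of Korobkov, Pileckas and Russo \cite{KPR2}. Here it is applied quantitatively, to a single viscous flow.

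In the second step we test the radial momentum equation with a weight and convert the one-sided bound \eqref{head} into a bound for $|u|^2+|p|$. Weighted estimates in terms of the positive part of $H$ go back to Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR}, and the radial equation was integrated over cylinders in \cite{KPR1}. The difficulty is that \eqref{head} allows a thin fast jet along the axis. We use a weight that degenerates in a paraboloidal neighborhood of the axis and still produces a positive quadratic form. The estimate is uniform in the position of the vertex, which gives the $L^q$ bound.

As an application, we consider the solutions produced by Leray's method of invading domains in the axisymmetric class (see Section \ref{sec5} for the definition). For these, \eqref{swirl} holds automatically, and we obtain an affirmative answer to \eqref{question}.

\begin{theorem}\label{thm2}
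Let $(u,p)$ be an axisymmetric Leray solution of \eqref{NS}, or any axisymmetric $D$-solution without swirl. Then $u\in L^q(E)$ and $p\in L^{q/2}(E)$ for every $q>\frac{88}{15}$. Moreover, for every $\alpha<\frac8{15}$,
\begin{equation}\label{mean}
\Big(\frac1{R^3}\int_{E\cap B_R}|u|^2dx\Big)^{1/2}\le CR^{-\alpha},\qquad R\ge1 .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm2} covers, for instance, the flow generated by a sphere rotating with any angular velocity. The gain is small, and we do not expect the exponents to be optimal. We do not prove the decay $|x|^{-1}$. We also do not reach $u\in L^{9/2}$, which would give the energy equality, and the method does not apply without axial symmetry.
\end{remark}

Section \ref{sec2} collects the equations and some auxiliary lemmas. Proposition \ref{prop1} is proved in Section \ref{sec3}, Theorem \ref{thm1} in Section \ref{sec4}, and Theorem \ref{thm2} in Section \ref{sec5}.

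\medskip
\noindent{\bf Notations:}
$B_R(x)$ is the open ball of radius $R$ centered at $x$, and $B_R=B_R(0)$. We identify a set in the meridian half-plane $\{(r,z):r>0\}$ with the corresponding solid of revolution. The measure is always indicated, and $dx=2\pi r\,dr\,dz$. Lebesgue norms are taken with respect to $dx$ unless stated otherwise. We write
$$
b=u_re_r+u_ze_z,\qquad \omega=\partial_zu_r-\partial_ru_z,\qquad \Omega=\frac\omega r,\qquad \Phi=p+\tfrac12|b|^2=H-\tfrac12u_\theta^2 ,
$$
and $g_\pm=\max\{\pm g,0\}$. The letter $C$ denotes constants which may depend on the solution and on the exponents that have been fixed, but not on radii, levels or centers.

\section{Preliminaries}\label{sec2}

After a rescaling we may assume that $R_0=1$, and that $(u,p)$ is a smooth solution with $f=0$ near $\{|x|\ge1/2\}$. Let $\chi$ be a smooth radial function with $0\le\chi\le1$, $\chi=0$ for $|x|\le1/2$ and $\chi=1$ for $|x|\ge1$. In an integral of $u$ or $\nabla u$ over a set that meets $B_1$, it is understood that $u$ is replaced by $\chi u$.

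We use the following classical fact \cite[Theorem X.5.1]{Galdi}. For a $D$-solution, $u$ and all its derivatives tend to zero uniformly as $|x|\to\infty$, and $p$ tends uniformly to a constant, which we take to be zero. In particular, $u$, $p$, $H$ and $\nabla H$ are bounded in $E$, and $H\to0$ at infinity.

\begin{lemma}\label{lem:p}
If $u\in L^q(E)$ with $3<q\le6$, then $p\in L^{q/2}(E)$. In particular, $p\in L^3(E)$.
\end{lemma}

\begin{proof}
Let $p_1=\sum_{i,j}\partial_i\partial_j(-\Delta)^{-1}(\chi^2u_iu_j)$. By the Calder\'on--Zygmund theorem, $p_1\in L^{q/2}\cap L^3(\R^3)$. The function $p-p_1$ is harmonic in $E$, and it tends to zero by the mean value property. Hence $p-p_1=c|x|^{-1}+O(|x|^{-2})$, and it suffices to show that $c=0$.

Test \eqref{NS} with $X=\eta(|x|/R)x$, where $0\le\eta\in C_c^\infty(1,2)$ and $\eta\not\equiv0$. By \eqref{Dsol} and H\"older's inequality,
$$
\int p\Div X\,dx=\int(\nabla u-u\otimes u):\nabla X\,dx=o(R^2).
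$$
The left side equals $cR^2\int\eta(|x|)|x|^{-1}dx+o(R^2)$. Thus $c=0$.
\end{proof}

Next we write the equations in $E$ in cylindrical coordinates. Since the meridian section of $E$ is simply connected, there is a stream function $\psi$ with
$$
\partial_r\psi=ru_z,\qquad\partial_z\psi=-ru_r .
$$
It is constant on each of the two half-axes, and it satisfies
\begin{equation}\label{psi}
|\nabla\psi|=r|b|,\qquad \partial_r\Big(\frac{\partial_r\psi}r\Big)+\partial_z\Big(\frac{\partial_z\psi}r\Big)=-\omega .
\end{equation}
The $r$ and $z$ components of the momentum equation read
\begin{equation}\label{bern}
\nabla\Phi=-\Omega\nabla\psi+F,\qquad F=\Big(r\partial_z\Omega+\frac{u_\theta^2}r,\ -r\partial_r\Omega-2\Omega\Big).
\end{equation}
In conservation form, the $r$ component is
\begin{equation}\label{radial}
\partial_r(p+u_r^2)+\partial_z(u_ru_z-\omega)+\frac{u_r^2-u_\theta^2}r=0 .
\end{equation}
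We also need the standard equations
\begin{align}
&b\cdot\nabla\Omega-\Delta\Omega-\frac2r\partial_r\Omega=\partial_z\Big(\frac{u_\theta^2}{r^2}\Big),\label{vort}\\
&-\Delta H+u\cdot\nabla H=-|\curl u|^2\le0,\label{Heq}
\end{align}
where $\Delta$ is the Laplacian in $\R^3$. For axisymmetric fields, $|\nabla u|^2\ge(u_r^2+u_\theta^2)/r^2$. Therefore
\begin{equation}\label{L2}
\omega,\ \frac{u_r}r,\ \frac{u_\theta}r\in L^2(E).
\end{equation}

The following two-dimensional inequality will be used three times. Let $S$ be a disc or a sphere of radius $R$, and let $D\subset S$ be a disc or a spherical cap of radius $s\le R$. H\"older's inequality and the embedding $H^1\subset L^{4/\e}$ give, for $0<\e<1$,
\begin{equation}\label{2D}
\frac1{|D|}\int_D|g|^2dS\le C_\e\Big(\frac Rs\Big)^\e\int_S\big(|\nabla g|^2+R^{-2}|g|^2\big)dS .
\end{equation}

\begin{lemma}\label{lem:tube}
There is a constant $C_0>0$ such that
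\begin{equation}\label{psibound}
|\psi(r,z)|\le C_0r^{3/2}\qquad\text{for }r\ge1 .
\end{equation}
Moreover, for $0<\e<1$ and $1\le s\le L$,
\begin{equation}\label{tube}
\int_{\{r<s,\ |z|<L\}}|u|^2dx\le Cs^2L^\e .
\end{equation}
\end{lemma}

\begin{proof}
Write $x=(x',z)$. For every $z$,
$$
\int_{\R^2}|u(x',z)|^4dx'\le4\int_{\R^3}|u|^3|\partial_zu|\,dx\le C .
$$
The function $\psi$ is bounded on the two half-axes and on the unit sphere. Integrating $\partial_r\psi=ru_z$ along a horizontal segment that starts on one of these sets, we find
$$
|\psi(r,z)|\le C+C\int_{|x'|<r}|u(x',z)|\,dx'\le C+Cr^{3/2}.
$$
To prove \eqref{tube}, apply \eqref{2D} to $u(\cdot,z)$ on the discs $\{|x'|<s\}\subset\{|x'|<L\}$, and integrate over $|z|<L$. Then use $\int_{B_{2L}}|u|^2dx\le CL^2\|u\|_{L^6}^2$.
\end{proof}

\begin{lemma}\label{lem:H}
{\rm(i)} If $t>0$, the closure of every connected component of $\{x\in E:H(x)>t\}$ meets the unit sphere.

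{\rm(ii)} For every $\e>0$, we have $H(x)\le C|x|^{-1+\e}$ in $E$.
\end{lemma}

\begin{proof}
Since $H\to0$ at infinity, the components in (i) are bounded. So (i) follows from the maximum principle for \eqref{Heq}.

For (ii), let $L=|x_1|\ge4$ and suppose that $t=H(x_1)>0$. Put
$$
w=\min\{(H-t/2)_+,\,t/4\},\qquad W(h)=\int_0^h\min\{(\tau-t/2)_+,\,t/4\}\,d\tau .
$$
The function $w$ has bounded support, and $w\,u\cdot\nabla H=\Div(W(H)u)$. Multiplying \eqref{Heq} by $w$, we get
$$
\int_E|\nabla w|^2dx\le\int_{\partial E}\big(w\,\partial_nH-W(H)\,u\cdot n\big)dS\le Ct .
$$
By Hardy's inequality, $\int_Ew^2|x|^{-2}dx\le Ct$ as well.

By the maximum principle, each sphere $\partial B_R$ with $L/2\le R\le L$ contains a point where $H\ge t$. Since $\nabla H$ is bounded, $w=t/4$ on a cap of radius $ct\le1$ around this point, where $c>0$ does not depend on $x_1$. We apply \eqref{2D} on $\partial B_R$ and integrate in $R$ to obtain
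$$
t^2L\le C(L/t)^\e\int_E\big(|\nabla w|^2+w^2|x|^{-2}\big)dx\le C(L/t)^\e\,t .
$$
Hence $t^{1+\e}\le CL^{-1+\e}$. As $\e\in(0,1)$ is arbitrary, (ii) follows.
\end{proof}

\section{Head pressure estimate}\label{sec3}

In this section we prove Proposition \ref{prop1}. We first show that the term $F$ in \eqref{bern}, which measures the failure of Bernoulli's law, is small far from the axis.

\begin{lemma}\label{lem:F}
For $s\ge4$,
\begin{equation}\label{F}
\int_{\{s<r<2s\}}|F|^2dx\le Cs^{-2\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g(r)=\int_\R\big(|u|^6+|\partial_zu|^2\big)(r,z)\,dz$. By \eqref{Dsol}, $\int_{s/2}^{4s}g(r)\,r\,dr\le C$. Hence there is a measurable set $G$ of radii, which occupies at least half of each of the intervals $(s/2,s)$ and $(2s,4s)$, on which $g\le Cs^{-2}$. For $r\in G$,
\begin{equation}\label{good}
\sup_z|u(r,z)|^4\le4\int_\R|u|^3|\partial_zu|\,dz\le2g(r)\le Cs^{-2}.
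\end{equation}
Choose a Lipschitz function $\eta(r)$ with $0\le\eta\le1$, $\eta=1$ on $[s,2s]$, $\eta=0$ outside $(s/2,4s)$, and $|\eta'|\le Cs^{-1}1_G$.

Let $\zeta\in C_c^\infty(\R)$ equal $1$ near the origin. Multiply \eqref{vort} by $\Omega\,\eta(r)^2\zeta(z/N)^2$ and integrate by parts. The terms containing $\nabla\Omega$ to the first power are absorbed by Young's inequality. The terms containing $\zeta'$ tend to zero as $N\to\infty$, by \eqref{L2} and the boundedness of $u$. We arrive at
$$
\int|\nabla\Omega|^2\eta^2dx\le C\int\Omega^2\Big(|\eta'|^2+\frac{|\eta'|}r+|\eta'||u_r|\Big)dx+C\int\eta^2\frac{u_\theta^4}{r^4}\,dx .
$$
By \eqref{L2} and \eqref{swirl},
\begin{equation}\label{aux}
\int_{\{s/2<r<4s\}}\Omega^2dx\le Cs^{-2},\qquad\int_{\{s/2<r<4s\}}\frac{u_\theta^4}{r^2}\,dx\le Cs^{-2\mu}.
\end{equation}
By \eqref{good}, $|\eta'||u_r|\le Cs^{-3/2}$. Since $\mu\le3/4$, it follows that
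$$
\int_{\{s<r<2s\}}|\nabla\Omega|^2dx\le C\big(s^{-7/2}+s^{-2-2\mu}\big)\le Cs^{-2-2\mu}.
$$
Together with \eqref{aux} and the formula for $F$ in \eqref{bern}, this proves \eqref{F}.
\end{proof}

The next lemma bounds the kinetic energy of the set where the stream function is small.

\begin{lemma}\label{lem:zone}
For $0<\e<1$, $4\le s\le L$ and $\lambda>0$,
\begin{equation}\label{zone}
\int_{\{s<r<2s,\ |z|<L,\ |\psi|<2\lambda\}}|b|^2dx\le C\lambda L^{1/2+\e}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=(s/2,4s)\times(-2L,2L)$. Take $\eta\in C_c^\infty(Q)$ with $0\le\eta\le1$, $\eta=1$ on $(s,2s)\times(-L,L)$ and $|\nabla\eta|\le C/s$. Put $T=\max\{-2\lambda,\min\{\psi,2\lambda\}\}$. Multiplying the second identity in \eqref{psi} by $\eta T$, we find
\begin{align*}
\int_{\{|\psi|<2\lambda\}}\eta|b|^2r\,dr\,dz
&=\int\Big(\eta\,\omega-\frac{\nabla\eta\cdot\nabla\psi}r\Big)T\,dr\,dz\\
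&\le\frac{C\lambda}s\int_Q\Big(|\omega|+\frac{|u|}s\Big)dx
\le\frac{C\lambda}s(s^2L)^{1/2}\Big(\|\omega\|_{L^2(E)}+\frac1s\|u\|_{L^2(Q)}\Big).
\end{align*}
By \eqref{tube}, the last bracket is at most $CL^\e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
We may assume that $1<\gamma<1+\beta_\mu$. Direct computation gives
\begin{equation}\label{exps}
\frac54(1+\beta_\mu)=\frac{3+4\mu}{3+2\mu},\qquad\frac32(1+\beta_\mu)\le1+\mu,\qquad\frac{8\mu}{3+2\mu}=1+5\beta_\mu .
\end{equation}
We can therefore fix $0<\e<1/2$ such that
\begin{equation}\label{eps}
\frac54\gamma+2\e<\frac{3+4\mu}{3+2\mu},\qquad\frac32\gamma+2\e<1+\mu .
\end{equation}
For large $\rho$, set
$$
t=\rho^{-\gamma},\qquad L=\rho^{\gamma+\e},\qquad\rho_1=\rho^{\frac4{3+2\mu}},\qquad\lambda=C_0\rho_1^{3/2},
$$
with $C_0$ from \eqref{psibound}. Since $\mu>1/2$, we have $4\le\rho_1\le\rho/2$ for large $\rho$. Also $\rho\le L\le\rho^2$.

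We claim that $H\le t$ on $\{r\ge\rho\}$ for all sufficiently large $\rho$. As $H$ is bounded, this implies \eqref{head}. Suppose, to the contrary, that $H(x_1)>t$ at a point $x_1$ with $r\ge\rho$.

\medskip
\emph{Step 1: level curves cross a rectangle.} Let $\mathcal R=[\rho_1,\rho]\times[-L,L]$. By Lemma \ref{lem:H}(ii), for large $\rho$,
\begin{equation}\label{far}
\Phi\le H<t/2\qquad\text{for }|x|\ge L .
\end{equation}
By Lemma \ref{lem:H}(i), there is a path in $\{H>t\}$ from $x_1$ to a point of $B_2$. By \eqref{far}, it stays in $B_L$. Its projection on the meridian half-plane thus contains a path $\sigma\subset\mathcal R$ joining the sides $r=\rho_1$ and $r=\rho$. By \eqref{swirl} and \eqref{exps}, on $\mathcal R$ we have
$$
u_\theta^2\le M^2\rho_1^{-2\mu}=M^2\rho^{-1-5\beta_\mu}=o(t).
$$
Hence $\Phi>3t/4$ on $\sigma$ for large $\rho$. On the sides $z=\pm L$ we have $\Phi<t/2$.

By Sard's theorem, almost every $\tau\in(t/2,3t/4)$ is a regular value both of $\Phi$ and of its restrictions to the two vertical sides of $\mathcal R$. For such $\tau$, the set $\{\Phi=\tau\}\cap\mathcal R$ is a finite disjoint union of smooth closed curves and of smooth arcs with endpoints on the vertical sides. One of the arcs, which we call $\mathcal C_\tau$, joins the two vertical sides. Indeed, otherwise there would be a path in $\mathcal R$ from top to bottom that avoids $\{\Phi=\tau\}$. We would have $\Phi<\tau$ along it, although it must meet $\sigma$.

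\medskip
\emph{Step 2: an alternative along each curve.} Let
$$
Z=\{(r,z)\in\mathcal R:|\psi(r,z)|<2\lambda\}.
$$
By \eqref{psibound}, $|\psi|\le\lambda$ at the left endpoint of $\mathcal C_\tau$. Denote arc length by $\ell$. If $\mathcal C_\tau\subset Z$, then
$$
\int_{\mathcal C_\tau}r\,d\ell\ge\frac{\rho^2-\rho_1^2}2\ge\frac{\rho^2}4 .
$$
If not, $\psi$ changes by at least $\lambda$ along $\mathcal C_\tau$ before the curve first leaves $Z$. In either case,
$$
1\le\int_{\{\Phi=\tau\}\cap Z}\Big(\frac{4r}{\rho^2}+\frac1\lambda\,\frac{|\nabla\Phi\times\nabla\psi|}{|\nabla\Phi|}\Big)d\ell ,
$$
where $\times$ denotes the determinant of two plane vectors. By \eqref{psi} and \eqref{bern},
$$
|\nabla\Phi|\le|\omega||b|+|F|,\qquad|\nabla\Phi\times\nabla\psi|=|F\times\nabla\psi|\le r|F||b| .
$$
We integrate over $\tau\in(t/2,3t/4)$ and use the coarea formula in the $(r,z)$ plane. This yields
\begin{equation}\label{key}
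t\le\frac C{\rho^2}\int_Z\big(|\omega||b|+|F|\big)dx+\frac C\lambda\int_Z|F||b|\,dx .
\end{equation}

\medskip
\emph{Step 3: estimate of the right side.} Cover $[\rho_1,\rho]$ by the $O(\log\rho)$ intervals $[s,2s]$ with $s=2^j\rho_1\le\rho$. Summing \eqref{zone} over them and using $L\le\rho^2$, we get
$$
\|b\|_{L^2(Z)}\le C\lambda^{1/2}L^{1/4}\rho^{3\e/2}.
$$
Summing \eqref{F}, and using the Cauchy--Schwarz inequality for the $L^1$ norm, we get
$$
\|F\|_{L^2(\mathcal R)}\le C\rho_1^{-\mu},\qquad
\|F\|_{L^1(\mathcal R)}\le C\sum_ss^{-\mu}(s^2L)^{1/2}\le C\rho^{1-\mu}L^{1/2}.
$$
Inserting these bounds and \eqref{L2} into \eqref{key}, we obtain
$$
t\le C\lambda^{1/2}L^{1/4}\rho^{3\e/2}\big(\rho^{-2}+\lambda^{-1}\rho_1^{-\mu}\big)+C\rho^{-1-\mu}L^{1/2}.
$$
By the choice of $\rho_1$ and $\lambda$, we have $\lambda^{-1}\rho_1^{-\mu}=C_0^{-1}\rho^{-2}$ and $\lambda^{1/2}=C_0^{1/2}\rho^{3/(3+2\mu)}$. Therefore
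$$
\rho^{-\gamma}\le C\rho^{2\e}\Big(\rho^{\frac\gamma4-\frac{3+4\mu}{3+2\mu}}+\rho^{\frac\gamma2-1-\mu}\Big).
$$
For large $\rho$ this contradicts \eqref{eps}. The claim follows.
\end{proof}

\section{Weighted estimate and proof of Theorem \ref{thm1}}\label{sec4}

We now pass from the upper bound for $H$ to a bound for the velocity and the pressure.

\begin{prop}\label{prop2}
Let $1<\gamma<\frac{16}{15}$. Suppose that an axisymmetric $D$-solution satisfies
\begin{equation}\label{hyp}
H_++u_\theta^2\le Cr^{-\gamma}\quad\text{in }E .
\end{equation}
Then \eqref{weighted} holds for every $0<\beta<\gamma-1$.
\end{prop}

\begin{proof}
Fix $\kappa\in(0,1)$ with
\begin{equation}\label{kappa}
(1-\kappa)(\gamma-\beta)>1,
\end{equation}
and let $\Lambda=10^{1/\kappa}$. For $z_0\in\R$ and $K\ge1$, define
$$
\delta(z)=(\Lambda+|z-z_0|)^{1-\kappa},\qquad
m(r,z)=\min\{r,K\}^\beta\,\min\Big\{1,\frac r{\delta(z)}\Big\}^{3/2}.
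$$
The constants below do not depend on $z_0$ or $K$. The weight $m$ is Lipschitz and vanishes on the axis. Almost everywhere,
\begin{gather}
\partial_rm=a\,\frac mr,\qquad a=\beta\,1_{\{r<K\}}+\frac32\,1_{\{r<\delta\}}\le\frac85,\label{mr}\\
|\partial_zm|\le\frac32\,\frac m{\Lambda+|z-z_0|}\,1_{\{r<\delta\}}\le\frac15\,\frac mr\,1_{\{r<\delta\}} .\label{mz}
\end{gather}

Let $\chi_1(x)=\chi(x/2)$ and $\eta_N(x)=1-\chi(x/N)$ with $N\ge4$. Multiply \eqref{radial} by $m\chi_1\eta_N$ and integrate with respect to $dr\,dz$. Since $p+u_r^2=\Phi+\frac12u_r^2-\frac12u_z^2$, integration by parts gives
\begin{equation}\label{virial}
\int\chi_1\eta_N\,\mathcal Q\,dr\,dz=\int\chi_1\eta_N\Big[\frac mr\big(a\Phi_++u_\theta^2\big)-\omega\,\partial_zm\Big]dr\,dz+I+J_N ,
\end{equation}
where
\begin{gather*}
\mathcal Q=\frac mr\Big[a\Phi_-+\frac a2u_z^2+\Big(1-\frac a2\Big)u_r^2\Big]-u_ru_z\,\partial_zm,\\
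I=\int m\big[(p+u_r^2)\partial_r\chi_1+(u_ru_z-\omega)\partial_z\chi_1\big]dr\,dz,\\
J_N=\int m\big[(p+u_r^2)\partial_r\eta_N+(u_ru_z-\omega)\partial_z\eta_N\big]dr\,dz .
\end{gather*}

We first bound $\mathcal Q$ from below. By \eqref{mz}, $|u_ru_z\partial_zm|\le\frac1{10}\frac mr(u_r^2+u_z^2)1_{\{r<\delta\}}$. Moreover, $a\le8/5$ everywhere and $a\ge3/2$ on $\{r<\delta\}$. Hence
\begin{equation}\label{Q}
\mathcal Q\ge\frac mr\Big(a\Phi_-+\frac a4u_z^2+\frac1{10}u_r^2\Big)\ge\frac\beta4\,\frac mr\big(\Phi_-+|b|^2\big)1_{\{r<K\}} .
\end{equation}

Next we estimate the right side of \eqref{virial}. We have
$$
\int_0^\infty\frac mr\,r^{-\gamma}dr\le\delta^{-3/2}\int_0^\delta r^{\beta+\frac12-\gamma}dr+\int_\delta^\infty r^{\beta-1-\gamma}dr\le C\delta^{\beta-\gamma}.
$$
By \eqref{kappa}, the last function is integrable in $z$. Since $\Phi_+\le H_+$, \eqref{hyp} implies
\begin{equation}\label{plus}
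\int_E\frac mr\big(\Phi_++u_\theta^2\big)dr\,dz\le C .
\end{equation}
By \eqref{L2} and the first inequality in \eqref{mz},
$$
\int_E|\omega||\partial_zm|\,dr\,dz\le C\Big(\int\frac{|\partial_zm|^2}r\,dr\,dz\Big)^{1/2}
\le C\Big(\int_\R\frac{\delta^{2\beta}\,dz}{(\Lambda+|z-z_0|)^2}\Big)^{1/2}\le C .
$$
The integrand of $I$ is supported in $1\le|x|\le2$, where $m\le2$. So $|I|\le C$.

The integrand of $J_N$ is supported in $A_N=\{N/2\le|x|\le N\}$. There
$$
|\partial_r\eta_N|\le\frac{Cr}{N^2},\qquad|\partial_z\eta_N|\le\frac CN,\qquad m\le K^\beta\min\{1,r\}.
$$
Using H\"older's inequality and $\int_{A_N}\min\{1,r\}^2r^{-1}dr\,dz\le CN\log N$, we find
$$
|J_N|\le CK^\beta\Big(\|p\|_{L^3(A_N)}+\|u\|_{L^6(A_N)}^2+\Big\|\frac{u_r}r\Big\|_{L^2(A_N)}\|u\|_{L^6(A_N)}+\Big(\frac{\log N}N\Big)^{1/2}\|\omega\|_{L^2(A_N)}\Big).
$$
By \eqref{Dsol}, \eqref{L2} and Lemma \ref{lem:p}, $J_N\to0$ as $N\to\infty$ for fixed $K$.

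We let $N\to\infty$ and then $K\to\infty$ in \eqref{virial}, using \eqref{Q} and Fatou's lemma. Adding \eqref{plus} and recalling that $|p|\le|\Phi|+\frac12|b|^2$, we conclude that
$$
\int_{\{|x|>2\}}r^{\beta-2}\min\Big\{1,\frac r\delta\Big\}^{3/2}\big(|u|^2+|p|\big)dx\le C .
$$
For $r\ge\delta$, the weight is $r^{\beta-2}\ge|x-z_0e_z|^{\beta-2}$. For $r<\delta$, it is
$$
r^{\beta-\frac12}\delta^{-\frac32}\ge\delta^{\beta-2}\ge(\Lambda+|z-z_0|)^{\beta-2}.
$$
Since $u$ and $p$ are bounded on $1<|x|\le2$, this proves \eqref{weighted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Given $0<\beta<\beta_\mu$, choose $\gamma$ with $1+\beta<\gamma<1+\beta_\mu$. Then $\gamma<2\mu$. So \eqref{hyp} follows from Proposition \ref{prop1}, from \eqref{swirl} and from the boundedness of $u$. Proposition \ref{prop2} gives \eqref{weighted}. In particular,
\begin{equation}\label{morrey}
\int_{B_s(z_0e_z)}|u|^2dx\le Cs^{2-\beta}\qquad\text{for all }z_0\in\R,\ s\ge1 .
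\end{equation}

Fix $0<\e<1$ and put $\nu=\frac{1-\e}{2-\beta}$. We claim that
\begin{equation}\label{allballs}
\frac1{|B_s|}\int_{B_s(x)}|u|^2dy\le Cs^{-2\nu}\qquad\text{for all }x\in\R^3,\ s>0 .
\end{equation}
For $s\le1$ this holds because $u$ is bounded. Let $s>1$, and let $(r,z)$ be the meridian coordinates of $x$.

If $r\le4s$, then $B_s(x)\subset B_{5s}(ze_z)$. By \eqref{morrey}, the left side of \eqref{allballs} is at most $Cs^{-1-\beta}$. This suffices, since $(1+\beta)(2-\beta)\ge2$.

If $r>4s$, let $D_s\subset D_{r/2}$ be the discs of radii $s$ and $r/2$ centered at $(r,z)$ in the meridian half-plane, and let $dS$ be area measure in that half-plane. By axial symmetry, the left side of \eqref{allballs} is at most $C\mathcal A$, where $\mathcal A=|D_s|^{-1}\int_{D_s}|u|^2dS$. From \eqref{morrey} and \eqref{Dsol},
$$
\int_{D_{r/2}}|u|^2dS\le Cr^{1-\beta},\qquad\int_{D_{r/2}}\big|\nabla|u|\big|^2dS\le Cr^{-1}.
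$$
The first bound gives $\mathcal A\le Cr^{1-\beta}s^{-2}$. Both bounds and \eqref{2D} give $\mathcal A\le Cr^{-1+\e}$. We use the former estimate if $r\le s^{2/(2-\beta)}$ and the latter otherwise. In each case $\mathcal A\le Cs^{-2\nu}$, which proves \eqref{allballs}.

We finish with Hedberg's argument \cite{Hedberg}. Let $\mathcal M$ be the Hardy--Littlewood maximal operator in $\R^3$. By \eqref{allballs}, for every $s>0$,
$$
|\chi u(x)|\le C\int_{B_s(x)}\frac{|\nabla(\chi u)(y)|}{|x-y|^2}\,dy+Cs^{-\nu}\le Cs\,\mathcal M|\nabla(\chi u)|(x)+Cs^{-\nu}.
$$
Optimizing in $s$ yields $|\chi u|\le C\big(\mathcal M|\nabla(\chi u)|\big)^{\nu/(1+\nu)}$. As $\mathcal M$ is bounded on $L^2$, we obtain $u\in L^{2+2/\nu}(E)$. The exponent
$$
2+\frac2\nu=2+\frac{2(2-\beta)}{1-\e}
$$
tends to $6-2\beta_\mu$ as $\e\to0$ and $\beta\to\beta_\mu$. Since $u$ is bounded, $u\in L^q(E)$ for all $q>6-2\beta_\mu$. The assertion for $p$ follows from Lemma \ref{lem:p} and the boundedness of $p$.
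\end{proof}

\section{Application to Leray's solutions}\label{sec5}

We recall the method of invading domains. Let $\D$, $u_*$ and $f$ be axisymmetric, and suppose that $u_*$ has zero flux through each component of $\partial\D$. Take $R_k\to\infty$, and let $u^k$ be axisymmetric solutions of the stationary Navier--Stokes equations with force $f$ in $\D\cap B_{R_k}$, with
$$
u^k=u_*\ \text{ on }\partial\D,\qquad u^k=0\ \text{ on }\partial B_{R_k}.
$$
Leray's argument \cite{Leray}, \cite[Chapter X]{Galdi}, carried out in the class of axisymmetric fields, provides such solutions with $\sup_k\|\nabla u^k\|_{L^2}<\infty$. By interior regularity, a subsequence converges locally uniformly in $\D$ to a $D$-solution $u$ of \eqref{NS}. Any limit obtained in this way is called an \emph{axisymmetric Leray solution}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $u$ be an axisymmetric Leray solution. In $\{R_0<|x|<R_k,\ r>0\}$, the function $\Gamma^k=ru^k_\theta$ satisfies
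$$
u^k\cdot\nabla\Gamma^k-\Delta\Gamma^k+\frac2r\partial_r\Gamma^k=0 .
$$
It is continuous up to the boundary of this region, and it vanishes on the axis and on $\partial B_{R_k}$. By the maximum principle, $|\Gamma^k|\le\max_{|x|=R_0}|\Gamma^k|$ there. Passing to the limit, we see that $ru_\theta$ is bounded in $E$. Since $u_\theta$ is bounded as well, \eqref{swirl} holds with $\mu=3/4$. For a $D$-solution without swirl, this condition is trivially satisfied.

We now apply Theorem \ref{thm1} with $\beta_{3/4}=1/15$. It gives the stated integrability for all $q>6-\frac2{15}=\frac{88}{15}$. Taking $z_0=0$ in \eqref{weighted}, we also get
$$
\frac1{R^3}\int_{E\cap B_R}|u|^2dx\le CR^{-1-\beta}\qquad\text{for every }0<\beta<\tfrac1{15},
$$
which is \eqref{mean}.
\end{proof}

\end{document}
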